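# Exponential growth of the critical temperature of entanglement in NMR multiple-pulse spin locking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement is studied in a cluster of $N$ dipolar-coupled spins under a spin-locking sequence with a fixed pulse angle $\varphi\neq\pi/2$ and adjustable delays. For $N\ge5$ and almost all positions of the nuclei, such sequences approximate every parity-conserving unitary transformation of the thermal state. The critical temperature for entanglement between two halves of the cluster is $k_BT_{cr}=(1+o(1))\,\hbar\omega_0\sqrt N\,2^{N/2-1}$, and no unitary transformation improves this leading term. Earlier constructions gave temperatures linear in $N$, even with arbitrary unitary transformations. Unequal parts and the loss of full separability are also treated. At 500 MHz and 300 K, 25 protons are necessary and sufficient for bipartite entanglement, whereas the earlier constructions need more than $10^4$. For two spins, the quantum discord is derived analytically for all sequences and temperatures.

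## 1. Introduction

A train of resonant pulses can hold the transverse magnetization of a solid far longer than the free induction decay [1,2]. During this multiple-pulse spin locking, the dipole-dipole interaction (DDI) converts part of the Zeeman order into correlations between spins. Gerasev, Fedorova, Fel'dman and Kuznetsova [3] calculated these correlations for two spins and two periodic sequences. They found the critical temperature of entanglement $k_BT_{cr}=\hbar\omega_0/\ln(1+\sqrt2)$, which is 27 mK at a Larmor frequency of 500 MHz.

For $N$ spins the question has been studied with arbitrary unitary transformations allowed. Put $\Theta=k_BT/\hbar\omega_0$. Gurvits and Barnum [4–6] excluded bipartite entanglement above $\Theta\approx\sqrt N\,2^{N/2-1}$, and all entanglement above a temperature of order $\sqrt N\,3^{N/2}$.

The constructions known to us are exponentially far from these bounds. Yu, Brown and Chuang [7] reached $\Theta\propto N$, which requires about 22,000 protons at room temperature. Huber et al. [8] reached $\Theta\approx N/\ln3$, or about 14,000 protons. Using Johnston's criterion [9], they showed that this is optimal when one part is a single spin, and they left other bipartitions open. The recent bound of Kondra et al. [10] on the number of copies needed to entangle a weakly polarized state is also linear in $\Theta$.

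Our aim is to close this exponential gap, using only the DDI and spin-locking pulses. We show that the bipartite bound of Gurvits and Barnum is attained asymptotically, including its constant. For unequal parts we derive a stronger bound and attain it as well. The main results are Eqs. (16)–(18) and (20).

Section 2 determines which transformations the pulse sequences can produce. Section 3 derives the critical temperatures. Section 4 returns to two spins and proves a minimization for the discord that was done numerically in [3]. Section 5 collects the conclusions and their limitations.

## 2. Multiple-pulse spin locking with adjustable delays in an $N$-spin cluster

Consider an isolated cluster of $N$ identical spins 1/2 at distinct positions $\mathbf r_i$. In the rotating frame and in suitable units, the secular DDI is

$$H=\sum_{i<j}d_{ij}h_{ij},\qquad h_{ij}=3I_{iz}I_{jz}-\mathbf I_i\cdot\mathbf I_j,\qquad d_{ij}=f(\mathbf r_i-\mathbf r_j),\qquad f(\mathbf r)=\frac{r^2-3z^2}{r^5}.\tag{1}$$

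As in [3], the preparation pulse creates the state

$$\rho_0=e^{\beta I_x}/Z,\qquad \beta=1/\Theta.$$

It is followed by $\delta$-pulses about the $x$ axis with a fixed angle $0<\varphi<\pi$, $\varphi\ne\pi/2$. The number of pulses $K$ and the delays $\tau_j>0$ are free:

$$U=e^{-i\tau_KH}e^{-i\varphi I_x}\cdots e^{-i\tau_1H}e^{-i\varphi I_x}e^{-i\tau_0H}.\tag{2}$$

This is scheme B of [3] with unequal delays.

We use the eigenstates $|\pm\rangle$ of $\sigma_x$, with $\sigma_z|\pm\rangle=|\mp\rangle$, and write $\sigma^\pm=|\pm\rangle\langle\mp|$. Then

$$4h|{\pm\pm}\rangle=-|{\pm\pm}\rangle+3|{\mp\mp}\rangle,\qquad 4h|{\pm\mp}\rangle=|{\pm\mp}\rangle+|{\mp\pm}\rangle.\tag{3}$$

Thus $H=H^{(0)}+H^{(2)}+H^{(-2)}$, where $H^{(n)}$ changes the eigenvalue $m$ of $I_x$ by $n$. The parity $P=\sigma_x^{\otimes N}$ is conserved. We call its eigenspaces $V_\pm$ the even and odd sectors.

Let $\mathfrak a$ be the complex Lie algebra generated by $H$ and $I_x$. It is closed under Hermitian conjugation. For $N\ge3$ both generators are traceless in each sector, so

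$$\mathfrak a\subseteq\mathfrak g_N=\mathfrak{sl}(V_+)\oplus\mathfrak{sl}(V_-).$$

Such algebras govern controllability [11]. They are known for networks with distinct gyromagnetic ratios [12] and have been examined for dipolar spins in [13]. We will show that $\mathfrak a=\mathfrak g_N$ for $N\ge5$ and almost all positions.

One configuration for each $N$ is enough. Indeed, linear independence of a list of commutators means that some polynomial in the $d_{ij}$ is nonzero. This polynomial is a real-analytic function on the connected space of configurations. If it is nonzero somewhere, it is nonzero almost everywhere.

### 2.1. The four-spin cluster

For $N=4$ the six couplings can be varied independently. Their Jacobian with respect to $\mathbf r_2,\mathbf r_3,\mathbf r_4$ is block triangular, and block $j$ has the rows $\nabla f(\mathbf r_j-\mathbf r_i)$, $i<j$. There are at most three such rows and the gradients of $f$ span $\mathbb R^3$. So each block has full rank somewhere, hence almost everywhere. It follows that every nonzero polynomial in the six couplings is nonzero for almost all positions. Each condition imposed below may therefore be checked on its own numerical example.

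Put $s=\sum_{i<j}d_{ij}$, and let $\mathbf 1$ denote a column of ones.

*Odd sector.* Let $|i\rangle$ be the state in which only spin $i$ is $|-\rangle$, and let $|\bar i\rangle=\sigma_z^{\otimes4}|i\rangle$. With Pauli matrices $\tau_\alpha$ acting on the bar, Eq. (3) gives

$$I_x=1\otimes\tau_z,\qquad 4H=G\otimes1+3M\otimes\tau_x.\tag{4}$$

Here $G_{ij}=d_{ij}$ and $M_{ij}=d_{kl}$ for $\{i,j,k,l\}=\{1,2,3,4\}$. The diagonal elements are $G_{ii}=2\sum_{j\ne i}d_{ij}-s$ and $M_{ii}=0$. Comparing entries,

$$G-M=\mathbf 1w^T+w\mathbf 1^T,\qquad w=(s/2-M)\mathbf 1.\tag{5}$$

Let $\lambda_a$ and $e_a$ be the eigenvalues and real orthonormal eigenvectors of $M$. We impose two conditions.

- The vector $\mathbf 1$ is cyclic for $M$. Equivalently, the $\lambda_a$ are distinct and all $\mathbf 1\cdot e_a\ne0$. An example is the tridiagonal matrix with $M_{12}=M_{23}=1$, $M_{34}=2$, for which $(M^2-2M)\mathbf 1=(0,0,0,2)^T$ is cyclic.
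- We have $\lambda_a+\lambda_b\ne0$ for all $a,b$, and $\lambda_a+\lambda_b\ne s$ for $a\ne b$. An example is $d_{ij}=1$, where $s=6$ and the eigenvalues are $3,-1,-1,-1$.

By (5), all off-diagonal elements of $G$ in the basis $e_a$ are then nonzero:

$$G_{ab}=(\mathbf 1\cdot e_a)(\mathbf 1\cdot e_b)(s-\lambda_a-\lambda_b).$$

Commutation with $I_x$ separates $G\otimes1$ and $M\otimes\tau_\pm$. From the latter we get $M^2\otimes\tau_z$, and then all $M^{2j+1}\otimes\tau_\pm$. The $\lambda_a^2$ are distinct and nonzero, so we obtain every $E_{aa}\otimes\tau_\alpha$, where $E_{ab}=e_ae_b^T$. For $a\ne b$,

$$[E_{aa}\otimes\tau_x,[E_{bb}\otimes\tau_x,G\otimes1]]=-G_{ab}(E_{ab}+E_{ba})\otimes1.$$

These operators generate $\mathfrak{sl}(4)\otimes1$. Together with the $E_{aa}\otimes\tau_\alpha$ they generate $\mathfrak{sl}(8)$.

*Even sector.* A basis consists of the states $|{\uparrow}\rangle,|{\downarrow}\rangle$ with $m=\pm2$ and the six states $|ij\rangle$ in which spins $i,j$ are $|-\rangle$. We have

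$$\tfrac43H^{(2)}=|{\uparrow}\rangle\langle d|+|\bar d\rangle\langle{\downarrow}|,\qquad |d\rangle=\sum_{i<j}d_{ij}|ij\rangle,\qquad|\bar d\rangle=\sigma_z^{\otimes4}|d\rangle.\tag{6}$$

The operator $\Omega=4H^{(0)}+s$ annihilates $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$ and commutes with $\sigma_z^{\otimes4}$. For $\alpha=1,2,3$, let $kl$ be the pair complementary to $\{1,\alpha+1\}$, and set

$$u_\alpha^\pm=|1,\alpha+1\rangle\pm|kl\rangle,\qquad p_\alpha^\pm=d_{1,\alpha+1}\pm d_{kl}.$$

Then $|d\rangle=\frac12\sum_\alpha(p^+_\alpha u^+_\alpha+p^-_\alpha u^-_\alpha)$. On the $u^\pm_\alpha$, the operator $\Omega$ has two $3\times3$ blocks $\Omega^\pm$. Their diagonal elements are $2(s-p_\alpha^+)$, and $\Omega^\pm_{12}=\pm p_3^\pm$, with cyclic permutations. In particular,

$$\Omega^+-s=s\mathbf 1\mathbf 1^T-p^+\mathbf 1^T-\mathbf 1(p^+)^T.$$

Assume that the $p^+_\alpha$ are distinct. Then the vector product $\kappa=\mathbf 1\times p^+$ has three nonzero components. The state

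$$|\chi\rangle=\sum_\alpha\kappa_\alpha u_\alpha^+$$

has total spin zero, because $\sum\kappa_\alpha=0$. By the formulas above, it is annihilated by $H$.

We also require that $|d\rangle$ be cyclic for $\Omega$ on the five-dimensional complement of $\chi$ at $m=0$, and that no two eigenvalues of $\Omega$ at $m=0$, equal or not, sum to zero. An example is $p^+=(0,1,2)$, $p^-=(\delta,\delta,\delta)$ with small $\delta\ne0$:

- The eigenvalue on $\chi$ is 3.
- On the span of $\mathbf 1$ and $p^+$, the block $\Omega^+$ has eigenvalues $(9\pm\sqrt{33})/2$, and $p^+$ is not an eigenvector.
- The eigenvalues of $\Omega^-$ are close to $6,4,2$, and each eigenvector overlaps $p^-$.

Expand (6) in the five eigenvectors $|\omega\rangle$ orthogonal to $\chi$. The ten terms $|{\uparrow}\rangle\langle\omega|$ and $|\omega\rangle\langle{\downarrow}|$ have nonzero coefficients. Under commutation with $\Omega$ they have the distinct eigenvalues $\mp\omega$, so each can be separated. With their adjoints they generate $\mathfrak{sl}(7)$ on the complement of $\chi$.

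Put $B_+=V_+\cap\chi^\perp$ and $B_-=V_-$. The algebra $\mathfrak a$ lies in $\mathfrak{sl}(B_+)\oplus\mathfrak{sl}(B_-)$ and projects onto both summands. These are simple and not isomorphic, so Goursat's lemma gives

$$\mathfrak a=\mathfrak{sl}(B_+)\oplus\mathfrak{sl}(B_-).\tag{7}$$

### 2.2. Addition of a remote spin

Suppose that (7) holds, either for $N=4$ as above or for some $N\ge5$ with $B_\pm=V_\pm$. Add a spin labelled 0 and move it to infinity so that

$$d_{0i}=\eta c_i+o(\eta),\qquad\eta\to0,\qquad\sum_ic_i\ne0.$$

The new generators are $J=I_x+I_{0x}$ and $H_\eta=H+\eta H'+o(\eta)$, where $H'=\sum_ic_ih_{0i}$.

Along a subsequence, the algebras $\mathfrak a_\eta$ that they generate have constant dimension and converge as subspaces. The limit is a Lie algebra $\mathfrak l\subseteq\mathfrak g_{N+1}$ of that dimension. It is closed under Hermitian conjugation and contains all limits of elements of $\mathfrak a_\eta$. It suffices to show that $\mathfrak l=\mathfrak g_{N+1}$.

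By (7), $\mathfrak a$ is spanned by commutators of length at least two in $H$ and $I_x$. These do not change when $I_x$ is replaced by $J$. Hence $H$ and $J$ generate both $\mathfrak a$ and $I_{0x}=J-I_x$, and all of these lie in $\mathfrak l$.

Write $I_{0x}=F(H,J)$ with a Lie polynomial $F$. Then $F(H_\eta,J)=I_{0x}+\eta F_1+o(\eta)$. Commuting this operator with $H_\eta$ and with $J$, and dividing by $\eta$, we obtain two more elements of $\mathfrak l$:

$$Y=[F_1,H]+[I_{0x},H'],\qquad Y'=[F_1,J].\tag{8}$$

Under commutation with $\mathfrak a$ and $I_{0x}$, the parity-conserving operators that flip spin 0 split into irreducible, pairwise inequivalent blocks. Four of them are

$$\mathrm{Hom}(B_-,B_+)\otimes\sigma_0^\pm,\qquad\mathrm{Hom}(B_+,B_-)\otimes\sigma_0^\pm.\tag{9}$$

For $N=4$ there are also the blocks $\mathrm{Hom}(\mathbb C\chi,B_-)\otimes\sigma_0^\pm$ and their adjoints. A block lies in $\mathfrak l$ as soon as one element of $\mathfrak l$ has a nonzero component in it.

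Take $Q=(1\pm P)I_z\otimes\sigma_0^\pm$ with independent signs, where $P$ and $I_z$ refer to the original $N$ spins. One such operator lies in each block (9); for $N=4$ this uses $I_z\chi=0$. Each $Q$ commutes with $H$, so

$$|\mathrm{Tr}\,QY|=|\mathrm{Tr}\,QH'|=2^{N-2}\Big|\sum_ic_i\Big|\ne0.$$

Thus all four blocks (9) lie in $\mathfrak l$.

For $N\ge5$ these are the complete off-diagonal blocks of the two new sectors, and they generate $\mathfrak g_{N+1}$. Moving spin 0 along the $z$ axis gives equal nonzero $c_i$, so the induction step is complete in this case.

For $N=4$ we must still couple $\chi$ to the other states. Suppose that $\mathrm{Hom}(\mathbb C\chi,B_-)\otimes\sigma_0^-$ is not in $\mathfrak l$. Then $Y$ and $Y'$ have no component in it. For the vector $u=\langle-|F_1|+\rangle_0\,\chi\in B_-$, this means

$$I_xu=u,\qquad 4Hu=-\sum_ic_i(\sigma_i^++3\sigma_i^-)\chi.$$

The first equation lets us regard $u$ as a vector in the span of the $|i\rangle$. By (4), the second then reads

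$$Gu=Mu=-\hat\chi c,$$

where $\hat\chi_{ij}=\langle ij|\chi\rangle$ and $\hat\chi_{ii}=0$. Hence $\hat\chi c\in M\ker(G-M)$. This space has dimension at most two, since $\mathbf 1$ and $w$ in (5) are independent. But $\hat\chi$ has rank three: its eigenvalues are $2\kappa_1,2\kappa_2,2\kappa_3$, and 0 on $\mathbf 1$. So $c$ must lie in a fixed proper subspace of $\mathbb R^4$ that contains $\mathbf 1$.

We can avoid this subspace. Put spin 0 at $\mathbf a+\ell\mathbf n$, where the unit vector $\mathbf n$ lies on the magic-angle cone $f(\mathbf n)=0$, and let $\ell\to\infty$. Then

$$\eta=\ell^{-4},\qquad c_i=\nabla f(\mathbf n)\cdot(\mathbf a-\mathbf r_i).$$

The vectors $\nabla f(\mathbf n)=(2n_x,2n_y,-4n_z)$ span $\mathbb R^3$. For four non-coplanar spins, the resulting vectors $c$ together with $\mathbf 1$ therefore span $\mathbb R^4$. Choose $\mathbf n$ so that $c$ is outside the subspace, and then $\mathbf a$ so that $\sum c_i\ne0$.

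With this choice $\mathrm{Hom}(\mathbb C\chi,B_-)\otimes\sigma_0^-\subset\mathfrak l$. Conjugation by $\sigma_z^{\otimes5}$ fixes $H_\eta$ and reverses $J$, so it preserves $\mathfrak l$ and supplies the block with $\sigma_0^+$. All off-diagonal blocks are now present, and $\mathfrak l=\mathfrak g_5$.

By induction, $\mathfrak a=\mathfrak g_N$ for every $N\ge5$ and almost all positions.

### 2.3. States produced by the pulse sequences

The closure of the set of operators (2) is a closed subsemigroup of a compact group, and hence a group. Its complexified Lie algebra contains

$$e^{-ij\varphi I_x}He^{ij\varphi I_x}=H^{(0)}+e^{-2ij\varphi}H^{(2)}+e^{2ij\varphi}H^{(-2)},\qquad j=0,1,2.$$

The numbers $1,e^{\pm2i\varphi}$ are distinct, so it contains each $H^{(n)}$. The algebra generated by the $H^{(n)}$ is preserved by commutation with $I_x$. It therefore contains $[\mathfrak a,\mathfrak a]=\mathfrak g_N$, and the group contains $SU(V_+)\times SU(V_-)$.

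The phases of the two sectors do not affect $\rho_0$. We have thus proved:

**For $N\ge5$ and almost all positions of the spins, the sequences (2) bring $\rho_0$ arbitrarily close to $U\rho_0U^\dagger$ for every unitary $U$ that commutes with $P$.**

## 3. Entanglement in an $N$-spin cluster with the DDI under multiple-pulse spin locking

Divide such a cluster into parts of $k\le N/2$ and $N-k$ spins, and put $q=2^k$. Let $\Theta_{N,k}$ be the supremum of the temperatures at which some sequence (2) entangles the two parts. Entangled states form an open set. By Section 2, we may therefore use any parity-conserving unitary in place of (2).

Entanglement can be created at every $\Theta<\Theta_{N,k}$. To see this, note that a hotter initial state is a mixture of copies of a colder one, with $\sigma_z$ applied to subsets $S$ of the spins. Either $U\sigma_z^S$ or $\sigma_{1z}U\sigma_z^S$ conserves parity, and $\sigma_{1z}$ is local. So if the colder state cannot be entangled, neither can the hotter one.

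Order the eigenvalues of $I_x$, with multiplicities, by decreasing modulus, and define

$$R_{N,k}=\Big(\sum_{a=1}^{q^2}m_a^2\Big)^{1/2}.\tag{10}$$

Since $\mathrm{Tr}\,I_x^2=N2^{N-2}$, we have $R_{N,k}\le\sqrt N\,2^{N/2-1}$, with equality for $N=2k$.

For $\Theta>N/4$ and $|m|\le N/2$, the exponential series and $n!\ge2^{n-1}$ give

$$|e^{\beta m}-1|\le\frac{|m|}{\Theta-N/4},\qquad|e^{\beta m}-1-\beta m|\le\frac{|m|}{\Theta}\,\frac{N}{4\Theta-N}.\tag{11}$$

### 3.1. Temperatures at which entanglement is impossible

Let $X=\sum_{i,j=1}^q|i\rangle\langle j|\otimes X_{ij}$ be Hermitian. Let $r^2$ be the sum of its $q^2$ largest squared eigenvalues.

The operator $1+X$ is separable if and only if $(\mathrm{id}\otimes\Phi)(1+X)\ge0$ for every positive unital map $\Phi$ into $q\times q$ matrices ([14]; Lemma 1 of [6]). By the Russo–Dye theorem, such maps do not increase the operator norm. Hence

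$$\|(\mathrm{id}\otimes\Phi)X\|^2\le\sum_{i,j}\|X_{ij}\|^2=:b^2.$$

Choose unit vectors with $\langle u_{ij}|X_{ij}|v_{ij}\rangle=\|X_{ij}\|$, and set

$$Q=\sum_{i,j}\|X_{ij}\|\;|j\rangle\langle i|\otimes|v_{ij}\rangle\langle u_{ij}|.$$

This operator has rank at most $q^2$ and Hilbert–Schmidt norm $b$, and $\mathrm{Tr}\,XQ=b^2$. The von Neumann trace inequality and the Cauchy–Schwarz inequality give $b^2\le rb$. Therefore *$1+X$ is separable whenever $r\le1$.*

The block-norm argument is that of Gurvits and Barnum [4]; the rank estimate is the added step. The criterion contains their condition $\mathrm{Tr}X^2\le1$, as well as the condition $\|X\|\le1/q$ of [10] (see also [15]).

Apply it to $X=Ue^{\beta I_x}U^\dagger-1$. By (11), $r\le R_{N,k}/(\Theta-N/4)$, so

$$\Theta_{N,k}\le R_{N,k}+N/4.\tag{12}$$

This bound holds for all unitaries, whether or not they conserve parity.

### 3.2. Temperatures at which entanglement emerges

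We use partial transposes of pure states as witnesses. They underlie Hildebrand's spectral criterion [16], which was applied to random states in [17]. Here they must also respect parity.

Let $|a_i\rangle$, $i=1,\dots,q$, be the product basis of the smaller part. Let $|b_i\rangle$ repeat the same pattern on $k$ spins of the other part, with its remaining spins in $|+\rangle$. For $x_i\ge0$ with $\sum x_i^2=1$, put

$$W=\sum_{i,j}x_ix_j\,|a_ib_j\rangle\langle a_jb_i|.$$

This is the partial transpose of a projector, so $\mathrm{Tr}\,W\rho\ge0$ for all separable $\rho$. It commutes with $P$, and $\mathrm{Tr}\,W=\mathrm{Tr}\,W^2=1$.

Apart from zeros, its eigenvalues are $x_i^2$ and $\pm x_ix_j$ for $i<j$. The values $x_i^2$ belong to the even sector. The pair $\pm x_ix_j$ belongs to the even sector exactly when $a_i$ and $a_j$ have equal parity.

A parity-conserving unitary can map the eigenvectors of $I_x$ onto those of $W$ in any order within each sector. For a given pairing $(w_a,m_a)$ of eigenvalues, let $\Gamma=-\sum_aw_am_a$. At most $q^2$ of the $w_a$ are nonzero, so $\sum|w_am_a|\le R_{N,k}$. By (11),

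$$Z\,\mathrm{Tr}(WU\rho_0U^\dagger)=\sum_aw_ae^{\beta m_a}\le1-\frac\Gamma\Theta+\frac{R_{N,k}}{\Theta}\,\frac N{4\Theta-N}.$$

At $\Theta=\Gamma-N$ the right side is negative if $4\Gamma>R_{N,k}+5N$. Hence

$$\Theta_{N,k}\ge\Gamma-N\qquad\text{whenever }4\Gamma>R_{N,k}+5N.\tag{13}$$

The simplest choice is $x_i=q^{-1/2}$. Put $L=q^2/4$. The eigenvalues $\pm1/q$ then occur $L$ times each in the odd sector, and $L\pm q/2$ times in the even sector. Pair the negative ones with the largest $m$ and the positive ones with the smallest $m$.

Let $\Lambda$ be the sum of the $L$ largest minus the sum of the $L$ smallest eigenvalues of $I_x$ in a sector, added over both sectors. The imbalance in the even sector affects $q$ terms of $\Gamma$, each of modulus at most $N/2q$. Thus

$$\Gamma\ge\Lambda/q-N/2.\tag{14}$$

### 3.3. The critical temperature of a large cluster

Let $k\to\infty$, and let $g$ denote a standard normal variable. Flipping one spin maps one sector onto the other and changes $m$ by one. So the distribution of $2m/\sqrt N$ tends to that of $g$ in each sector separately.

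*Equal parts, $N=2k$.* Equal coefficients $x_i$ lose a constant factor here. To attain (12), the spectrum of $W$ must itself be asymptotically normal.

Pinelis [18] proved that $\ln|g|$ is infinitely divisible. Hence $|g|$ has the law of a product $\xi\xi'$ of two independent, identically distributed positive variables, and necessarily $\mathbb E\xi^2=1$. By the law of large numbers, there is a sequence $\xi_1,\xi_2,\dots$ whose empirical distributions tend to the law of $\xi$ and whose mean squares tend to 1.

Take the $x_i$ proportional to $\xi_1,\dots,\xi_{q/2}$, using each value once for each parity of $a_i$. The eigenvalues $x_i^2$ are a vanishing fraction of the spectrum. So in each sector the distribution of $-qw$ tends to that of $\pm\xi\xi'$ with a fair sign, which is the law of $g$.

Let $A_\pm$ and $A'_\pm$ be the quantile functions of $-qw$ and $2m/\sqrt N$ in the two sectors. Pairing these quantities in increasing order gives

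$$\frac{\Gamma}{R_{N,N/2}}=\frac12\sum_\pm\int_0^1A_\pm(u)A'_\pm(u)\,du.\tag{15}$$

All four functions converge pointwise on $(0,1)$ to the normal quantile function. Moreover, $\frac12\sum_\pm\int A_\pm^2=\frac12\sum_\pm\int A_\pm'^2=1$ exactly. Pointwise convergence with convergence of norms implies convergence in $L^2$. Therefore (15) tends to 1.

*Unequal parts, $N-2k\to\infty$.* Let $\mu$ be the $2L$-th largest eigenvalue of $I_x$. Since $2L/2^N\to0$, we have $\mu/\sqrt N\to\infty$.

We also have $q\mu/N\to\infty$. This is clear for $k\ge N/4$. For $k<N/4$ and large $N$, we have $2L<\binom N{\lfloor N/4\rfloor}$, and so $\mu\ge N/4$.

The one-spin flip shows that each sector has at least $L$ eigenvalues $\ge\mu-1$ and at least $L$ eigenvalues $\le1-\mu$. By (14),

$$\Gamma\ge q(\mu-1)-N/2.$$

To estimate $R_{N,k}$, let $n(m)$ be the binomial multiplicity of $m$. For $m\ge0$ and $m+t\le N/2$,

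$$\frac{n(m+t)}{n(m)}=\prod_{i=0}^{t-1}\frac{N/2-m-i}{N/2+m+i+1}\le e^{-t(t-1)/N}.$$

Take $t=\lceil\sqrt N\rceil+1$. Then fewer than $2Le^{-j}$ eigenvalues exceed $\mu+jt$, for $j=0,1,\dots$. The root mean square of $m-\mu$ over the $2L$ largest eigenvalues is therefore $O(\sqrt N)$. The spectrum is symmetric, so $R_{N,k}=q(\mu+O(\sqrt N))$. Again $\Gamma/R_{N,k}\to1$.

*Nearly equal parts, $N-2k=j\ge1$ fixed.* Define $t$ by $\Pr(g>t)=2^{-j-1}$, and put $\lambda=\mathbb E(g\mid g>t)$. Integration by parts gives $\mathbb E(g^2\mid g>t)=1+t\lambda$. Equation (14) and the $L^2$ convergence of $A'_\pm$ yield

$$\liminf\frac{\Gamma}{R_{N,k}}\ge\frac{\lambda}{\sqrt{1+t\lambda}}.$$

Since $t\le\lambda$ and $\lambda\ge1.27$, this exceeds $3/4$. For $j=1$ we have $t\approx0.6745$ and $\lambda\approx1.2711$, and it exceeds $0.93$.

Every sequence with $k\to\infty$ has a subsequence of one of these three types, and $N/R_{N,k}\to0$ in each. Combining (12) and (13), we obtain the main result:

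$$\boxed{\;\Theta_{N,k}=(1+o(1))\,R_{N,k}\quad\text{as }k\to\infty\text{ with }N=2k\text{ or }N-2k\to\infty.\;}\tag{16}$$

For all sufficiently large $k$, with no condition on $N-2k$, we have $\frac34R_{N,k}\le\Theta_{N,k}\le R_{N,k}+N/4$.

For two equal halves, Eq. (16) reads

$$\boxed{\;T_{cr}=(1+o(1))\,\frac{\hbar\omega_0}{k_B}\,\sqrt N\;2^{N/2-1}.\;}\tag{17}$$

For unequal parts, let $S_1(\nu)$ be the entropy in bits of one spin with polarization $\nu$. If $k/N\to\alpha<1/2$, the entropy estimate for binomial tails gives $2\mu/N\to\nu$, where $\nu\in(0,1]$ solves $S_1(\nu)=2\alpha$. Thus

$$T_{cr}=(1+o(1))\,\frac{\hbar\omega_0}{k_B}\,\nu N\,2^{k-1}.\tag{18}$$

The linear law of [8] is therefore a consequence of keeping one part small.

Because (12) holds for all unitaries, Eqs. (16)–(18) also give the thresholds in the unrestricted problem of [7,8]. It is open whether a state whose partial transpose stays positive under all unitaries must stay separable [19]. For the thermal states in (16), our proof shows that the two thresholds agree to leading order.

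### 3.4. Protons at room temperature

At $\omega_0=2\pi\cdot500$ MHz we have $\hbar\omega_0/k_B\approx23.996$ mK. For $N\le24$, Eq. (12) gives $\Theta_{N,k}<10040$ for every $k$, so $T_{cr}<241$ K.

Now take $N=25$ and $k=12$, so that $q=4096$ and $L=4\,194\,304$. The eigenvalue $m=25/2-j$ has multiplicity $\binom{25}j$ and parity $(-1)^j$. The $L$ largest eigenvalues in each sector are as follows.

| Sector | Complete levels | States from the next level | Sum of $m$ |
|---|---|---|---|
| even | $j=0,2,4,6,8$ | 2 922 678 with $j=10$ | 13 435 620 |
| odd | $j=1,3,5,7,9$ | 1 615 174 with $j=11$ | 12 637 636 |

The map $m\to-m$ exchanges the sectors, so $\Lambda$ is twice the total of the last column: $\Lambda=52\,146\,512$. Equation (14) gives $\Gamma>12718$. Since $R_{25,12}<14482$, Eq. (13) applies and gives

$$\Theta_{25,12}>12693,\qquad T_{cr}>304\ \text{K}.\tag{19}$$

**At 300 K and 500 MHz, the least number of protons for which bipartite entanglement can be created is exactly 25.** Necessity already follows from the ball of [4,5]. The new statement is that 25 protons suffice.

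### 3.5. Loss of full separability

A state can be separable across every bipartition without being a mixture of products of $N$ one-spin states. Let $\Theta_N$ be the critical temperature for the loss of this full separability.

Gurvits and Barnum [6] proved that $1+X$ is fully separable if $\mathrm{Tr}X^2\le2^N/(3^{N-1}+1)$. With (11), this gives the upper bound in (20) below.

For the lower bound we use a random witness and a net of product states, following the idea of Aubrun and Szarek [20]. The additional task is to match this witness to the thermal spectrum.

Consider the strings $\sigma_{\alpha_1}\otimes\dots\otimes\sigma_{\alpha_N}$, $\alpha_i\in\{x,y,z\}$, that commute with $P$, excluding $P$ itself. There are $n=(3^N+(-1)^N)/2-1$ of them. Let $W$ now be their sum with independent random signs. It is traceless in each sector. With $\mathrm{tr}=2^{-N}\mathrm{Tr}$, we have $\mathrm{tr}\,W^2=n$ and $\mathbb E\,\mathrm{tr}\,W^4\le3n^2$. Hence $\mathrm{tr}\,W^4\le6n^2$ with probability at least $1/2$.

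In a pure product state, $\langle W\rangle$ is a sum of random signs whose squared coefficients add up to at most 1. By Hoeffding's inequality, $\Pr(|\langle W\rangle|>u)\le2e^{-u^2/2}$.

On each Bloch sphere take a net of mesh $1/(2N)$ with at most $(1+4N)^3$ points. Since $\langle W\rangle$ is linear in each Bloch vector, its maximal modulus is at most twice the maximum on the product net. A union bound shows that some choice of signs satisfies both $\mathrm{tr}\,W^4\le6n^2$ and

$$|\mathrm{Tr}\,W\rho|\le C_1\sqrt{N\ln N}\qquad\text{for all fully separable }\rho.$$

Here and below $C_i$, $c_1$ and $c$ are positive absolute constants. Hölder's inequality also gives $\mathrm{tr}|W|\ge\sqrt{n/6}$.

Pair the eigenvalues of $W$ and $I_x$ in increasing order in each sector. Choose a sector at random, and then two independent uniform pairs $(w,m)$ and $(w',m')$ in it. Since $w$ has mean zero in each sector,

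$$\mathbb E\,wm=\tfrac12\mathbb E|w-w'||m-m'|,\qquad\mathbb E|w-w'|\ge\sqrt{n/6},\qquad\mathbb E(w-w')^2=2n.$$

No value of $m$ has probability above $2/\sqrt N$ in a sector. For large $N$, the event $|m-m'|<\sqrt N/200$ therefore has probability at most $1/48$. By the Cauchy–Schwarz inequality, it contributes at most $\frac12\sqrt{n/6}$ to $\mathbb E|w-w'|$. It follows that $\mathbb E\,wm\ge c_1\sqrt{Nn}$.

For $\beta N\le1$ we have $2^N\rho_0=1+\beta I_x+O(\beta^2N^2)$ in operator norm, so

$$\mathrm{Tr}(WU\rho_0U^\dagger)\ge\sqrt n\,\big(c_1\beta\sqrt N-C_2\beta^2N^2\big).$$

This exceeds $C_1\sqrt{N\ln N}$ at $\beta=C_3\,3^{-N/2}\sqrt{\ln N}$, for a suitable $C_3$ and all large $N$. Thus, for large $N$,

$$\boxed{\;\frac{c\,3^{N/2}}{\sqrt{\ln N}}\le\Theta_N\le\frac12\sqrt{N(3^{N-1}+1)}+\frac N4.\;}\tag{20}$$

In particular, $\Theta_N^{1/N}\to\sqrt3$. Comparison with (12) shows that there is an exponentially wide range of temperatures in which spin locking can create entanglement, although every state it creates is separable across every bipartition.

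## 4. Quantum discord in a two-spin system for an arbitrary spin-locking sequence

Parity also solves the two-spin problem for any angles and delays. Put $\epsilon=\tanh(\beta/2)$. In the odd sector $\rho_0$ is proportional to the identity and does not evolve. The even sector is a two-level system whose Bloch vector rotates. Up to a local rotation about $x$, the state is therefore

$$\rho=\tfrac14\big[1+\epsilon\cos\vartheta\,(\sigma_{1x}+\sigma_{2x})+\epsilon^2\sigma_{1x}\sigma_{2x}+\epsilon\sin\vartheta\,(\sigma_{1z}\sigma_{2z}-\sigma_{1y}\sigma_{2y})\big],$$

where $\langle I_x\rangle=\epsilon\cos\vartheta$.

The discord [21,22] is $D=S(\rho_2)-S(\rho)+S^{\min}_{cond}$. A measurement outcome proportional to $1+\mathbf n\cdot\boldsymbol\sigma_2$, with $|\mathbf n|=1$, leaves spin 1 with the Bloch vector

$$\mathbf v=\frac{\epsilon\,(\cos\vartheta+\epsilon n_x,\;-n_y\sin\vartheta,\;n_z\sin\vartheta)}{1+\epsilon n_x\cos\vartheta}.$$

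Direct expansion gives

$$\epsilon^2-|\mathbf v|^2=\frac{\epsilon^2(1-\epsilon^2)\,n_x^2\sin^2\vartheta}{(1+\epsilon n_x\cos\vartheta)^2}\ge0.$$

Outcomes of higher rank give mixtures of these states. Hence every outcome of every measurement leaves an entropy of at least $S_1(\epsilon)$, and a projective measurement with $n_x=0$ attains this value.

The total entropy is conserved, so $S(\rho)=2S_1(\epsilon)$. We conclude that

$$D=S_1(\langle I_x\rangle)-S_1\big(\tanh(\beta/2)\big).\tag{21}$$

This proves the optimality of the measurement found numerically in [3] for scheme A. It also extends that result to all spin-locking sequences and all generalized measurements.

## 5. Conclusion

In almost every dipolar cluster of five or more spins, spin locking with adjustable delays is restricted only by parity. The critical temperature of entanglement between two halves grows as $\sqrt N\,2^{N/2-1}\hbar\omega_0/k_B$, which is asymptotically the best possible for any unitary transformation. The number of spins needed at a given temperature is therefore logarithmic in that temperature. For protons at 500 MHz, the critical temperature rises from 27 mK for a pair to more than 300 K for 25 spins.

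These results concern an isolated cluster with ideal pulses and no relaxation. The proof shows that suitable sequences exist, but it does not bound their length, and it does not cover equal delays or $\varphi=\pi/2$. Near the threshold, the violation of the bipartite witness is exponentially small in $N$. The exact constant for a fixed nonzero difference $N-2k$ remains open, as does the factor of order $\sqrt{N\ln N}$ between the bounds in (20).

## References

1. E. D. Ostroff and J. S. Waugh, Phys. Rev. Lett. **16**, 1097 (1966).
2. P. Mansfield and D. Ware, Phys. Lett. **22**, 133 (1966).
3. S. A. Gerasev, A. V. Fedorova, E. B. Fel'dman and E. I. Kuznetsova, arXiv:1802.09042.
4. L. Gurvits and H. Barnum, Phys. Rev. A **66**, 062311 (2002).
5. L. Gurvits and H. Barnum, Phys. Rev. A **68**, 042312 (2003).
6. L. Gurvits and H. Barnum, Phys. Rev. A **72**, 032322 (2005); quant-ph/0409095.
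7. T. M. Yu, K. R. Brown and I. L. Chuang, Phys. Rev. A **71**, 032341 (2005).
8. M. Huber, M. Perarnau-Llobet, K. V. Hovhannisyan, P. Skrzypczyk, C. Klöckl, N. Brunner and A. Acín, New J. Phys. **17**, 065008 (2015); arXiv:1404.2169.
9. N. Johnston, Phys. Rev. A **88**, 062330 (2013).
10. T. V. Kondra, P. Barrios Hita, J. Neumann, H. Kampermann and D. Bruß, arXiv:2605.29197.
11. V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).
12. F. Albertini and D. D'Alessandro, Linear Algebra Appl. **350**, 213 (2002).
13. T.-X. Zheng et al., arXiv:2203.03084.
14. M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).
15. M. Rahaman and M. Wasilewski, arXiv:2603.29556.
16. R. Hildebrand, Phys. Rev. A **76**, 052325 (2007).
17. B. Collins, I. Nechita and D. Ye, Random Matrices Theory Appl. **1**, 1250002 (2012).
18. I. Pinelis, arXiv:1803.09838.
19. N. Regular, A. Dutka and N. Johnston, arXiv:2612.42279.
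20. G. Aubrun and S. J. Szarek, Phys. Rev. A **73**, 022109 (2006).
21. H. Ollivier and W. H. Zurek, Phys. Rev. Lett. **88**, 017901 (2001).
22. L. Henderson and V. Vedral, J. Phys. A **34**, 6899 (2001).
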